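\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\one}{\mathbf 1}
\newcommand{\nrm}{\|\cdot\|}
\newcommand{\sA}{\mathsf A}
\newcommand{\sN}{\mathsf N}

\begin{document}

\title[Rigidity under asymptotic coarse Lipschitz equivalence]
{A short proof of rigidity under asymptotic coarse Lipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga and Lancien proved that asymptotic coarse Lipschitz equivalences of
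Banach spaces preserve the asymptotic smoothness classes $\sA_p$ and $\sN_p$,
and determine $\ell_p$ up to isomorphism when $2\le p<\infty$. We deduce these
results from one inequality, which transfers every upper estimate for weakly
null trees of finite height from one space to the other. Its proof is a short
induction with convex functions and uses neither duality nor renormings. We
also settle the case of $\ell_p$ for $1<p<2$.
\end{abstract}

\maketitle

\section{Introduction}

A nonlinear equivalence between Banach spaces can retain much of their linear
structure. Building on work of Gorelik \cite{Gor}, Johnson, Lindenstrauss and
Schechtman \cite{JLS} showed that the uniform structure of $\ell_p$,
$1<p<\infty$, determines its isomorphism class. Godefroy, Kalton and Lancien
\cite{GKL} then showed that uniform homeomorphisms preserve the existence of an
asymptotically uniformly smooth norm. Braga and Lancien \cite{BrL} extended
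results of both kinds to the following weak notion of equivalence. All Banach
spaces below are real.

\begin{definition}
A map $f:X\to Y$ between Banach spaces is \emph{coarse Lipschitz} if there is
$L>0$ with $\|f(x)-f(x')\|\le L\|x-x'\|+L$ for all $x,x'\in X$. The spaces are
\emph{asymptotically coarse Lipschitz equivalent} if there are coarse Lipschitz
maps $f:X\to Y$ and $g:Y\to X$ such that
\[\lim_{\|x\|\to\infty}\frac{\|g(f(x))-x\|}{\|x\|}=0
\quad\text{and}\quad
\lim_{\|y\|\to\infty}\frac{\|f(g(y))-y\|}{\|y\|}=0.\]
\end{definition}

Write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and
$\cof(X)$ for its closed subspaces of finite codimension. Put
\[\bar\rho_X(\tau)=\sup_{x\in S_X}\ \inf_{E\in\cof(X)}\ \sup_{z\in B_E}
\|x+\tau z\|-1 .\]
The space $X$ is \emph{asymptotically uniformly smooth} (AUS) if
$\bar\rho_X(\tau)=o(\tau)$ as $\tau\to0$. It is \emph{$p$-AUS} if
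$\bar\rho_X(\tau)\le C\tau^p$ on $(0,1]$ for some $C$, and \emph{$\infty$-AUS}
if $\bar\rho_X$ vanishes near $0$. The suffix ``able'' means that some
equivalent norm has the property. Causey's classes $\sA_p$ and $\sN_p$
\cite{Cau} are recalled in Subsection \ref{SubProp}.

Our purpose is to give a simpler proof of the two main results of \cite{BrL}.

\begin{theoremi}[Braga--Lancien]\label{ThmA}
Let $X$ and $Y$ be asymptotically coarse Lipschitz equivalent Banach spaces and
let $p\in(1,\infty]$.
\begin{enumerate}
\item If $X$ belongs to $\sA_p$, respectively $\sN_p$, then so does $Y$.
\item If $X$ is $p$-AUS, then $Y$ is $q$-AUSable for every $q\in(1,p)$.
\item If $X$ is AUSable, then so is $Y$.
\end{enumerate}
\end{theoremi}

\begin{theoremi}[Braga--Lancien]\label{ThmB}
Let $Z=\ell_2$, or let $Z=\ell_{p_1}\oplus\dots\oplus\ell_{p_m}$ with
$2<p_1<\dots<p_m<\infty$.\footnote{The introduction of \cite{BrL} also allows
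an $\ell_2$ summand, but the theorem proved in its Section 4 is the one stated
here.} Every Banach space asymptotically coarse Lipschitz equivalent to $Z$ is
isomorphic to $Z$.
\end{theoremi}

Both will follow from one inequality. For a Lipschitz function
$\varphi:X\to\R$ and $a\in\R$, let
\[D_a\varphi(x)=\inf_U\ \sup_{z\in U\cap B_X}\varphi(x+az),\]
where $U$ runs over the weak neighborhoods of $0$. For
$a=(a_1,\dots,a_n)\in\R^n$, let
\[\nu_X(a)=\big(D_{a_1}\cdots D_{a_n}\nrm_X\big)(0).\]
This is the best upper bound for $\|\sum_ia_ix_i\|$ that can be achieved along
a branch of every weakly null tree in $B_X$.

\begin{theoremi}\label{ThmC}
If $X$ and $Y$ are asymptotically coarse Lipschitz equivalent Banach spaces,
then there is $C>0$ such that $\nu_Y(a)\le C\nu_X(a)$ for all $n\in\N$ and all
$a\in\R^n$.
\end{theoremi}

The proof of Theorem \ref{ThmA} in \cite{BrL} follows a scheme introduced in
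\cite{GKL} and developed for coarse Lipschitz equivalences in \cite{DL,CFL}; the
book \cite{BaL} gives a recent account of that case. One converts tree estimates
on $X$ into a family of equivalent norms and passes to their dual moduli. One
then builds a norm on $Y^*$ for each scale, estimates it at an almost extremal
pair of points, and averages over the scales. Finally, one returns to trees in
$Y$ through Young duality and the renorming characterizations of $\sA_p$ and
$\sN_p$. Theorem \ref{ThmB} is proved separately in \cite{BrL}, using the
concentration inequality for Hamming graphs of \cite{KR}.

None of these steps is needed here. We show that an inequality of the form
$\psi(f(x)-f(x'))\le\varphi(x-x')$, valid at all large scales, survives when the
operators $D_a$ are applied to both sides (Lemma \ref{LemKey}). Starting from
the two norms, iterating, and setting $x=x'$ gives Theorem \ref{ThmC}. The
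proofs of Theorems \ref{ThmA} and \ref{ThmC} are self-contained apart from
partitions of unity and Kakutani's fixed point theorem.

Several ingredients are borrowed. Lemma \ref{LemGor} is the Gorelik principle
\cite{Gor,JLS}, in essentially the form of \cite{BrL}. The idea of applying it
at the midpoint of two points comes from \cite[Section 5]{GKL}. The iterates
$D_\tau^n\nrm$ appear, in sequential form, in the linear renorming
\cite[Theorem 4.1]{GKL}, and the numbers $\nu_X(1,\dots,1)$ are the game values
$\theta_n(X)$ of \cite{CFL}. Our contribution is to transfer these functions
directly through $f$. For Theorem \ref{ThmB} we keep the classical
linearization used in \cite{JLS,KR,BrL}. The last subsection, on which nothing
else depends, treats $\ell_p$ for $1<p<2$, a case left open in \cite{BrL}.

\section{Preliminaries}

\subsection{Basic properties}\label{SubBasic}
Let $f:X\to Y$ and $g:Y\to X$ witness an asymptotic coarse Lipschitz
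equivalence. We may assume that both are continuous. Indeed, take a locally
finite partition of unity $(\pi_i)$ subordinate to open balls of radius $1$
with centers $x_i$. Then $\sum_i\pi_i(\cdot)f(x_i)$ is continuous and at bounded
distance from $f$. The same applies to $g$, and bounded perturbations do not
affect the hypotheses.

Fix a coarse Lipschitz constant $L$ for these continuous maps. For $t>0$, set
$f_t(x)=f(tx)/t$ and $g_t(y)=g(ty)/t$. Then
\begin{equation}\label{EqLip}
\|f_t(x)-f_t(x')\|\le L\|x-x'\|+L/t,\qquad
\|g_t(y)-g_t(y')\|\le L\|y-y'\|+L/t .
\end{equation}
In particular, $f_t$ and $g_t$ are bounded on bounded sets, uniformly in
$t\ge1$. For each $\delta>0$ there is $C_\delta$ such that
$\|g(f(x))-x\|\le\delta\|x\|+C_\delta$ for all $x$, and likewise for
$f\circ g$. Hence, as $t\to\infty$,
\begin{equation}\label{EqInv}
g_t\circ f_t\to\mathrm{Id}_X\ \text{ and }\ f_t\circ g_t\to\mathrm{Id}_Y
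\quad\text{uniformly on bounded sets.}
\end{equation}
This notation is used throughout.

\subsection{Upper estimates for weakly null trees}\label{SubProp}
The function $D_a\varphi$ is a decreasing limit of suprema of translates of
$\varphi$. So $D_a$ preserves convexity and does not increase Lipschitz
constants. It is also monotone and sublinear, commutes with adding constants,
and preserves even functions. Moreover, $D_a\varphi\ge\varphi=D_0\varphi$,
$D_{-a}=D_a$, and $\nu_X(\lambda a)=|\lambda|\nu_X(a)$. We also have
\begin{equation}\label{EqCof}
D_a\varphi(x)=\inf_{E\in\cof(X)}\ \sup_{z\in B_E}\varphi(x+az).
\end{equation}
Indeed, every weak neighborhood of $0$ contains some $E\in\cof(X)$. Conversely,
$\{z: d(z,E)<\delta\}$ is a weak neighborhood of $0$ whose points in $B_X$ lie
within $2\delta$ of $B_E$. Consequently,
$\bar\rho_X(\tau)=\sup_{x\in S_X}D_\tau\nrm(x)-1$. This function of $\tau\ge0$
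is convex, nondecreasing, and at most $\tau$.

Let $\cD$ be a basis of weak neighborhoods of $0$, directed by reverse
inclusion. A \emph{weakly null tree of height $n$} is a family $(x_s)$, indexed
by $s\in\cD\cup\dots\cup\cD^n$, such that the net $(x_{(s,U)})_{U\in\cD}$ is
weakly null whenever $s$ has length $0,\dots,n-1$. Its \emph{branches} are the
sequences $(x_{(U_1,\dots,U_i)})_{i=1}^n$. Write $\one_n=(1,\dots,1)\in\R^n$.

\begin{definition}
Let $p\in(1,\infty]$. The space $X$ belongs to $\sA_p$ if there is $c>0$ such
that, for all $\cD$ and $n$, every weakly null tree of height $n$ in $B_X$ has a
branch $(x_i)$ with $\|\sum_ia_ix_i\|\le c\|a\|_p$ for all $a\in\R^n$. The class
$\sN_p$ is defined by requiring the estimate only for $a=\one_n$.
\end{definition}

\begin{lemma}\label{LemTree}
We have $X\in\sA_p$ if and only if there is $c$ with $\nu_X(a)\le c\|a\|_p$ for
all $n$ and all $a\in\R^n$. The same holds for $\sN_p$, with $a$ restricted to
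the vectors $\one_n$.
\end{lemma}

\begin{proof}
Put $\varphi^a_j=D_{a_{j+1}}\cdots D_{a_n}\nrm$. Thus
$\varphi_0^a(0)=\nu_X(a)$, $\varphi^a_{j-1}=D_{a_j}\varphi^a_j$ and
$\varphi^a_n=\nrm$.

If $\varphi^a_{j-1}(u)>b$, then each $U\in\cD$ contains some $x\in B_X$ with
$\varphi^a_j(u+a_jx)>b$. So if $\nu_X(a)>b$, we can build, level by level, a
weakly null tree in $B_X$ with $\|\sum_ia_ix_i\|>b$ on every branch. This proves
both ``only if'' statements.

Conversely, let $F$ be a finite subset of the unit sphere of $\ell_p^n$ on which
$\nu_X\le c$. If $\varphi^a_{j-1}(u)<c+1$, then $\varphi^a_j(u+a_jx)<c+1$ for all
$x\in B_X$ in some weak neighborhood of $0$. In any weakly null tree in $B_X$ we
can therefore choose, level by level, a branch with $\|\sum_ia_ix_i\|<c+1$ for
all $a\in F$. For $\sN_p$, take $F=\{n^{-1/p}\one_n\}$. For $\sA_p$, take a
$\frac12$-net of the sphere, which gives the constant $2(c+1)$.
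\end{proof}

\section{The Gorelik principle and the transfer of tree estimates}

\subsection{The Gorelik principle}
We use Kakutani's theorem \cite{Kak} in the following form. Let $A$ be a convex
polytope, and let $\Gamma$ assign to each $v\in A$ a nonempty convex subset of
$A$. If $\Gamma$ has closed graph, then $v\in\Gamma(v)$ for some $v\in A$.

\begin{lemma}\label{LemGor}
Let $a,R,\eps>0$. For all sufficiently large $t$, the following holds: for every
$m\in RB_X$ and every $E\in\cof(X)$, there is a finite set $K\subset Y$ with
\[aB_Y\subset K+f_t(m+5LaB_E)+\eps B_Y .\]
\end{lemma}

\begin{proof}
For $m\in RB_X$, $y\in aB_Y$ and $v\in3LaB_X$, put
$h_y(v)=g_t(y+f_t(m+v))-m$. By \eqref{EqLip} and \eqref{EqInv}, if $t$ is large
then, for all such $m,y,v$,
\begin{equation}\label{EqH}
\|h_y(v)-v\|\le2La\quad\text{and}\quad
\|f_t(m+h_y(v))-f_t(m+v)-y\|\le\eps/2 .
\end{equation}
Fix $m$ and $E$, and let $Q:X\to X/E$ be the quotient map. The ball
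$2LaB_{X/E}$ lies in the convex hull of finitely many points of norm less than
$3La$. Lifting them, we get a convex polytope $A\subset3LaB_X$ with
$Q(A)\supset2LaB_{X/E}$.

Given $y\in aB_Y$, the sets
\[\Gamma(v)=\{v'\in A: Qv'=Q(v-h_y(v))\},\qquad v\in A,\]
are convex, and they are nonempty by \eqref{EqH}. The graph of $\Gamma$ is
closed because $h_y$ is continuous. A fixed point $v$ satisfies $Qh_y(v)=0$, so
$h_y(v)\in5LaB_E$. By \eqref{EqH}, we may take for $K$ a finite $\eps/2$-net of
the compact set $-f_t(m+A)$.
\end{proof}

\subsection{The transfer lemma}
Given $\psi:Y\to\R$ and $\varphi:X\to\R$, write $\psi\prec\varphi$ if, for all
$R,\eps>0$ and all sufficiently large $t$,
\[\psi(f_t(x)-f_t(x'))\le\varphi(x-x')+\eps\quad\text{for all }x,x'\in RB_X .\]

\begin{lemma}\label{LemKey}
Let $\psi$ be convex and $1$-Lipschitz, and let $\varphi$ be Lipschitz. If
$\psi\prec\varphi$, then $D_a\psi\prec D_{10La}\varphi$ for all $a\in\R$.
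\end{lemma}

\begin{proof}
We may assume that $a>0$. Fix $R,\eps>0$. Since $2f_t(u)=f_{t/2}(2u)$, for all
large $t$ we have both the conclusion of Lemma \ref{LemGor} and
\begin{equation}\label{EqHalf}
\psi(2f_t(u)-2f_t(u'))\le\varphi(2u-2u')+\eps
\quad\text{for all }u,u'\in(R+5La)B_X .
\end{equation}
Fix such a $t$, let $x,x'\in RB_X$, and put
\[m=\tfrac12(x+x'),\qquad d=f_t(x)-f_t(x'),\qquad b=D_{10La}\varphi(x-x').\]
By \eqref{EqCof}, there is $E\in\cof(X)$ such that
$\varphi(x-x'+2z)\le b+\eps$ for all $z\in5LaB_E$. By Lemma \ref{LemGor},
finitely many translates of $f_t(m+5LaB_E)+\eps B_Y$ cover $aB_Y$.

Let $y$ and $y'$ belong to the same translate $P$. Then there are
$z,z'\in5LaB_E$ such that $d+y-y'$ is within $2\eps$ of
\[\big[f_t(m+z)-f_t(x')\big]+\big[f_t(x)-f_t(m+z')\big].\]
The convexity of $\psi$ and \eqref{EqHalf} give
\begin{align*}
\psi(d+y-y')
&\le\tfrac12\psi\big(2f_t(m+z)-2f_t(x')\big)
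   +\tfrac12\psi\big(2f_t(x)-2f_t(m+z')\big)+2\eps\\
&\le\tfrac12\varphi(x-x'+2z)+\tfrac12\varphi(x-x'-2z')+3\eps\\
&\le b+4\eps .
\end{align*}
Suppose that $0$ lies in the weak closure of $P$. As $\psi$ is weakly lower
semicontinuous, letting $y'\to0$ weakly yields $\psi(d+y)\le b+4\eps$ for all
$y\in P$. The finitely many remaining translates all miss some weak
neighborhood $U$ of $0$. Hence $\psi(d+y)\le b+4\eps$ for all
$y\in U\cap aB_Y$, and so $D_a\psi(d)\le b+4\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
By \eqref{EqLip}, $\nrm_Y\prec L\nrm_X$. Applying Lemma \ref{LemKey} $n$ times,
we get
\[D_{a_1}\cdots D_{a_n}\nrm_Y\prec D_{10La_1}\cdots D_{10La_n}(L\nrm_X).\]
Taking $x=x'=0$ gives $\nu_Y(a)\le L\nu_X(10La)=10L^2\nu_X(a)$.
\end{proof}

\subsection{Preservation of asymptotic smoothness}
Theorem \ref{ThmA}(1) is now immediate from Theorem \ref{ThmC} and Lemma
\ref{LemTree}. Items (2) and (3) also need the known linear relations between
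tree estimates and smooth norms \cite{GKL,Cau}. These are quoted in \cite{BrL};
we include a proof for completeness. The averaging step and the Minkowski
functional are those of \cite[Theorem 4.1]{GKL}.

\begin{lemma}\label{LemLin}
Let $X$ be a Banach space, and put $w_k=1/(k(k+1))$ for $k\ge1$.
\begin{enumerate}
\item $\tau\nu_X(\one_n)\le1+n\bar\rho_X(\tau)$ for all $\tau>0$ and $n\in\N$.
\item If $b_k>0$ and $b_k\ge\nu_X(\one_{2^k})$ for all $k\ge1$, then $X$ has an
equivalent norm whose modulus satisfies $\bar\rho(w_k/(2b_k))\le2^{-k}w_k$ for
all $k\ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $D_\tau\nrm$ is convex, $1$-Lipschitz, and at most
$1+\bar\rho_X(\tau)$ on $S_X$. So $\varphi=\max\{\nrm,1\}$ satisfies
$D_\tau\varphi\le\varphi+\bar\rho_X(\tau)$. Iterate this and evaluate at $0$.

(2) For $j\le2^k$, the function $D_{1/b_k}^j\nrm$ is convex, even and
$1$-Lipschitz, and its value at $0$ is at most $1$. It therefore lies between
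$\nrm$ and $\nrm+1$. The average $\varphi_k=2^{-k}\sum_{j=0}^{2^k-1}
D^j_{1/b_k}\nrm$ has the same properties and, by telescoping,
$D_{1/b_k}\varphi_k\le\varphi_k+2^{-k}$. Define
\[\Phi(x)=\inf\Big\{\sum_kw_k\varphi_k(x_k):\ (x_k)\text{ is bounded and }
\sum_kw_kx_k=x\Big\}.\]
Since $\sum_kw_k=1$, the function $\Phi$ is again convex, even, $1$-Lipschitz,
and between $\nrm$ and $\nrm+1$. Perturbing only the term $x_k$ shows that
\[D_{w_k/b_k}\Phi\le\Phi+2^{-k}w_k .\]
Let $|\cdot|$ be the norm with unit ball $\{\Phi\le2\}$. This ball lies between
$B_X$ and $2B_X$. As $\Phi$ is convex and $\Phi(0)\le1$, the inequality
$\Phi(x)\le2+\delta$ with $\delta\ge0$ implies $|x|\le1+\delta$. The last
display now gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(2) and (3)]
Suppose that $X$ is $p$-AUS. Apply Lemma \ref{LemLin}(1) with $\tau=n^{-1/p}$,
or with a small fixed $\tau$ if $p=\infty$. By Theorem \ref{ThmC}, we obtain
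$\nu_Y(\one_n)\le cn^{1/p}$ for some $c>0$. Lemma \ref{LemLin}(2), with
$b_k=c2^{k/p}$, gives an equivalent norm on $Y$ with
$\bar\rho(\tau_k)\le2^{-k}$, where $\tau_k=w_k/(2b_k)$ decreases to $0$. For
$q\in(1,p)$ we have $2^{-k}=O(\tau_{k+1}^q)$. As $\bar\rho$ is nondecreasing,
this norm is $q$-AUS.

For (3), we may assume that $X$ is AUS. Lemma \ref{LemLin}(1) and Theorem
\ref{ThmC} give $\nu_Y(\one_n)=o(n)$. With $b_k=1+\nu_Y(\one_{2^k})$, the same
construction gives $\bar\rho(\tau_k)/\tau_k\le2^{1-k}b_k\to0$. Since
$\bar\rho(\tau)/\tau$ is nondecreasing, the new norm is AUS.
\end{proof}

\section{The structure of $\ell_p$ and of its finite sums}

We write $L_p=L_p[0,1]$ and use the following classical theorems.

\begin{itemize}
\item[(a)] (Heinrich--Mankiewicz \cite{HM}; see also \cite[Chapter 7]{BeL}.) Let
$X$ be separable, let $W$ be reflexive, and let $F:X\to W$ be a bi-Lipschitz
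embedding. Then $X$ is isomorphic to a subspace of $W$. If $F$ has a Lipschitz
left inverse $W\to X$, this subspace can be taken to be complemented.
\item[(b)] (Johnson \cite{Joh}.) If $2<p<\infty$, an operator into $L_p$ that is
compact as an operator into $L_2$ factors through $\ell_p$.
\item[(c)] (Pe\l czy\'nski \cite{Pel}; Edelstein--Wojtaszczyk \cite{EW}.) If
$1<p_1<\dots<p_m<\infty$, every infinite-dimensional complemented subspace of
$\bigoplus_{k=1}^m\ell_{p_k}$ is isomorphic to $\bigoplus_{k\in I}\ell_{p_k}$
for some nonempty $I\subset\{1,\dots,m\}$.
\end{itemize}

\subsection{Exponents at least $2$}
We start with the usual ultrapower argument.

\begin{lemma}\label{LemUltra}
Let $p_1,\dots,p_m\in(1,\infty)$, and let $X$ be asymptotically coarse Lipschitz
equivalent to $Z=\bigoplus_k\ell_{p_k}$. Then $X$ is infinite dimensional and
isomorphic to a complemented subspace of $\bigoplus_kL_{p_k}$.
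\end{lemma}

\begin{proof}
Use Subsection \ref{SubBasic} with $Y=Z$. As $\nu_Z(\one_1)=1$, Theorem
\ref{ThmC} gives $\nu_X(\one_1)>0$, so $X$ is infinite dimensional. It is
separable, since $\bigcup_ng_n(Z)$ is dense in $X$ by \eqref{EqInv}.

Let $\cU$ be a nonprincipal ultrafilter on $\N$. The ultrapower $Z_\cU$ is a sum
of spaces $L_{p_k}(\mu_k)$. By \eqref{EqLip} and \eqref{EqInv}, the map
$F(x)=(f_n(x))_\cU$ is a bi-Lipschitz embedding of $X$ into $Z_\cU$. So $X$ is
reflexive by (a), and
\[(z_n)_\cU\longmapsto\text{weak-}\lim_\cU g_n(z_n)\]
is a Lipschitz left inverse of $F$. The separable set $F(X)$ lies in a sum
$W=\bigoplus_kW_k$ of separable closed sublattices $W_k\subset L_{p_k}(\mu_k)$.
Each $W_k$ is isometric to a complemented subspace of $L_{p_k}$. Now apply (a)
to $F:X\to W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $X$ be asymptotically coarse Lipschitz equivalent to $Z$. For $Z=\ell_2$,
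Lemma \ref{LemUltra} suffices, so let $p_1>2$. With the maximum norm on the sum,
$Z$ is $p_1$-AUS. Lemma \ref{LemLin}(1) and Theorem \ref{ThmC} give
$\nu_X(\one_n)=O(n^{1/p_1})$.

It follows that every operator $S:X\to L_2$ is compact. Otherwise, $X$ being
reflexive, there is a weakly null sequence $(z_j)$ in $B_X$ with
$\|Sz_j\|\ge\delta>0$. Then
$\liminf_j\|S(x+z_j)\|^2\ge\|Sx\|^2+\delta^2$ for all $x$. By induction,
\[\big(D_1^n\|S(\cdot)\|\big)(x)\ge(\|Sx\|^2+n\delta^2)^{1/2}.\]
At $x=0$ this gives $\delta\sqrt n\le\|S\|\nu_X(\one_n)$ for all $n$, a
contradiction.

By Lemma \ref{LemUltra} and (b), the identity of $X$ factors through $Z$. So, by
(c), $X$ is isomorphic to $Z_I=\bigoplus_{k\in I}\ell_{p_k}$ for some nonempty
$I$. Then $Z$ is asymptotically coarse Lipschitz equivalent to $Z_I$, and the
same argument embeds $Z$ linearly into $Z_I$. Since $\ell_{p_k}$ does not embed
into $Z_I$ for $k\notin I$, we conclude that $I=\{1,\dots,m\}$.
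\end{proof}

\subsection{Exponents between $1$ and $2$}
Enflo's approximate midpoint method (see \cite[Chapter 10]{BeL}) does apply to
these equivalences. The reason is that \eqref{EqLip} and \eqref{EqInv} give a
lower Lipschitz constant that is the same on all bounded sets. This is more than
the expansion property discussed in \cite[Remark 4.4]{BrL}.

\begin{proposition}
Let $1<p<2$. If $X$ is asymptotically coarse Lipschitz equivalent to $\ell_p$,
then $X$ is isomorphic to $\ell_p$.
\end{proposition}

\begin{proof}
By Johnson and Odell \cite{JO}, an infinite-dimensional complemented subspace of
$L_p$ that contains no copy of $\ell_2$ is isomorphic to $\ell_p$. In view of
Lemma \ref{LemUltra}, it suffices to rule out an operator $T:\ell_2\to X$ with
$\|Tx\|\ge\|x\|$ for all $x$. Given such a $T$, put
$h_t=f_t\circ T:\ell_2\to\ell_p$. By \eqref{EqLip} and \eqref{EqInv}, there is
$\lambda$ such that, uniformly on bounded sets as $t\to\infty$,
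\begin{equation}\label{EqMid}
L^{-1}\|x-x'\|-o(1)\le\|h_t(x)-h_t(x')\|\le\lambda\|x-x'\|+o(1).
\end{equation}
The infimum of these $\lambda$ is positive and still satisfies \eqref{EqMid}, so
take $\lambda$ minimal.

Fix $\mu\in(0,\lambda)$ and $\tau>0$. By minimality, there are $\eta>0$,
$t_j\to\infty$ and bounded sequences $(x_j)$, $(x_j')$ with
\[\|h_{t_j}(x_j)-h_{t_j}(x_j')\|\ge\mu\|x_j-x_j'\|+\eta .\]
We may assume that $\|x_j-x_j'\|\to2d$, and then $d>0$ by \eqref{EqMid}. For
fixed $j$, write $h=h_{t_j}$ and put $u_k=\frac12(x_j+x'_j)+\tau de_k$, where
$(e_k)$ is an orthonormal sequence orthogonal to $x_j-x_j'$. Pass to a
subsequence along which $h(u_k)$ converges weakly to some $v$ and
$\|h(u_k)-v\|$ converges to some $r$.

Below, $o(1)$ refers to $j\to\infty$. By \eqref{EqMid}, $2r\ge\tau d/L-o(1)$.
One of the two endpoints, say $x_j$, satisfies $\|h(x_j)-v\|\ge\mu d-o(1)$.
Since the values of $h$ lie in $\ell_p$,
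\[\|h(x_j)-v\|^p+r^p=\lim_k\|h(x_j)-h(u_k)\|^p
\le(\lambda d)^p(1+\tau^2)^{p/2}+o(1).\]
Letting $j\to\infty$ and then $\mu\to\lambda$, we get
$(\tau/(2L))^p\le\lambda^p\tau^2$. As $p<2$, this fails for small $\tau$.
\end{proof}

\end{document}
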